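\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Ap}{A^{\%}}
\newcommand{\Kp}{K^{\%}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\op}[1]{\langle #1\rangle}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Spt}{Sp}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\fib}{hofibre}
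\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}

\newtheorem{xxthm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Equivariant Orthogonal Calculus and Equivariant $A$-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we compute the first derivative of the functor $V\mapsto B\Top(V)$ in $G$-equivariant orthogonal calculus, for every finite group $G$. We prove that the genuine $G$-spectrum formed by the spaces $\Top(V\oplus\R)/\Top(V)$ is the non-connective equivariant $A$-theory of a point. This is the equivariant form of a theorem of Waldhausen, and it settles a conjecture of Bhattacharya and Hu. The equivalence is given by an Euler class, which also computes the homotopy groups of $\Top^G(V\oplus\R)/\Top^G(V)$ in a stable range.
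\end{abstract}

\maketitle

\section{Introduction}

A Taylor series becomes useful once its coefficients are known. The same holds for the orthogonal calculus of Weiss \cite{Wei95}, which approximates a functor $F$ on inner product spaces by a tower of polynomial functors. Here the coefficients are spectra, and the first of them is formed by the spaces
\[
F^{(1)}(V)=\fib\big(F(V)\to F(V\oplus\R)\big).
\]
For the standard examples, this first derivative is as follows:
\begin{itemize}
\item for $V\mapsto BO(V)$, it is the sphere spectrum;
\item for $V\mapsto B\Top(V)$, it is the algebraic $K$-theory spectrum $A(*)$;
\item for $V\mapsto B\mathrm{Diff}^b(M\times V)$, it is the smooth Whitehead spectrum of $M$, up to a shift.
\end{itemize}
The last two identifications rest on theorems of Waldhausen \cite{Wal82,WJR13}. They are what connects the calculus to automorphisms of manifolds.

These functors are also defined on the representations of a finite group $G$, and take values in $G$-spaces by conjugation. Yavuz \cite{Yav25} built an orthogonal calculus for such functors when $G=C_2$, with automorphisms of $G$-manifolds as an intended application. Bhattacharya and Hu \cite{BH24} built one for all finite groups. They identified the first derivative of $BO(-)$ with the equivariant sphere spectrum, and conjectured that the first derivative of $B\Top(-)$ is a form of the equivariant $A$-theory of Malkiewich and Merling \cite{MM19}.

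\subsection*{Main results and organisation}

For a $G$-representation $V$, let
\[
\Theta(V)=\fib\big(B\Top(V)\to B\Top(V\oplus\R)\big)=\Top(V\oplus\R)/\Top(V).
\]
Its $H$-fixed points are $\Top^H(V\oplus\R)/\Top^H(V)$, where $\Top^H$ denotes $H$-equivariant homeomorphisms. These $G$-spaces form a genuine $G$-spectrum $\Theta$, the first derivative of $B\Top(-)$ in the direction of the trivial representation. For $G=C_2$ it is the $(1,0)$-derivative of \cite{Yav25}. Let $\bA$ be the equivariant $A$-theory of a point, formed with finitely dominated spaces and non-connective $K$-theory (Definition \ref{def:A}).

\begin{xxthm}[Theorem \ref{thm:main}]\label{thmA}
For every finite group $G$, there is an equivalence of genuine $G$-spectra $\Theta\simeq\bA$. In particular,
\[
\Theta^G\simeq\prod_{(H)\leq G}A(BWH).
\]
\end{xxthm}

Bhattacharya and Hu work in the universe generated by the one-dimensional representations. When this universe is complete, their conjecture is Theorem \ref{thmA}. For other groups they leave the appropriate form of $A$-theory undefined, and Corollary \ref{cor:BH} determines it. In the complete universe, non-connective $K$-theory is unavoidable. For example, $\pi_{-1}^G\Theta\cong\Z$ when $G=C_6$.

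The equivalence is assembled from $G$-maps $e_V\colon\Theta(V)\to\Omega^\infty(S^V\wedge\bA)$, and we prove an unstable statement about these. Call a smooth $G$-manifold $M$ \emph{$c$-large} if every component of every $M^H$ has dimension at least $c$, and has codimension at least $c$ in $M^J$ for each proper subgroup $J<H$. The sum of $c$ copies of the regular representation is an example.

\begin{xxthm}[Theorem \ref{thm:range}]
For each $n$ there is a number $c$, independent of $G$, such that for every $c$-large representation $V$ the map $e_V$ induces isomorphisms
\[
\pi_i\big(\Top^G(V\oplus\R)/\Top^G(V)\big)\cong\pi_i^G(S^V\wedge\bA),\qquad 5\leq i\leq\dim V^G+n.
\]
\end{xxthm}

The maps $e_V$ come from an equivariant $A$-theory Euler class. We construct it in Section \ref{sec:euler}, using the categories of sheaves introduced in Section \ref{sec:sheaves}. The geometric part of the proof is in Section \ref{sec:conc}. It compares the space $C(M)$ of equivariant topological concordances with a space $C^f(M)$ of formal concordances, which are essentially sections of a bundle with fibres $\Omega\Theta(T_xM)$.

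\begin{xxthm}[Theorem \ref{thm:conc}]\label{thmC}
For each $n$ there is a number $c$ such that, for every tame $c$-large $G$-manifold $M$, there is a natural map
\[
\fib\big(C(M)\to C^f(M)\big)\longrightarrow\Omega^{\infty+2}A_G(M)
\]
which is bijective on $\pi_i$ for $2\leq i\leq n$.
\end{xxthm}

Each of $C(M)$ and $C^f(M)$ contains contributions from germs of homeomorphisms along the singular strata. The point of Theorem \ref{thmC} is that these contributions cancel. In Section \ref{sec:main} we apply it to the product of a representation and a torus, which gives access to the homotopy groups of $\Theta$ in all degrees.

The closest earlier result is the smooth equivariant stable parametrised $h$-cobordism theorem of Goodwillie, Igusa, Malkiewich and Merling \cite{GIMM26}. It identifies a space of $h$-cobordisms with a fixed point space by splitting both over the conjugacy classes of subgroups. Those authors note that topological $h$-cobordisms admit no such splitting, and leave that case open. In the topological category, low-degree information goes back to Anderson and Hsiang \cite{AH77}, who discovered the role of negative $K$-groups, and to Madsen and Rothenberg \cite{MR88} and Steinberger \cite{Ste88}.

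We use the non-equivariant theorems of Waldhausen, Jahren and Rognes \cite{WJR13} and Igusa \cite{Igu88} as input. The non-equivariant Euler class and its index theorem are due to Dwyer, Weiss and Williams \cite{DWW03}. The idea of approaching assembly through the $K$-theory of sheaves is due to Bartels, Efimov and Nikolaus; see \cite{Efi24,Har26}. Our induction over strata follows the method of \cite{AH77}, and the use of tori descends from Kirby and Chapman. We do not determine the $O(1)$-action on $\Theta$, or the derivatives in the direction of a sign representation.

\subsection*{Notation and conventions}

The group $G$ is finite, $WH$ is the Weyl group of a subgroup $H$, and $\rho$ is the regular representation. We write $\cS_G$ for the $\infty$-category of $G$-spaces. Unless we say otherwise, spaces carry a $G$-action, maps are equivariant and subsets are invariant. An \emph{ENR} is a retract of an open subset of a representation. A locally compact space $U$ is \emph{tame} if its one-point compactification $U^+$ is an ENR. Spaces of homeomorphisms, open embeddings and germs are simplicial sets whose simplices are families over $\Delta^n$. Sheaves are meant in the $\infty$-categorical sense. Our topological spaces are finite dimensional, so equivalences of sheaves on them are detected on stalks \cite[Section 7.2]{Lur09}.

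We write $K$ for Efimov's continuous $K$-theory \cite{Efi24}. It is a lax monoidal functor on dualisable stable $\infty$-categories and \emph{strongly continuous} functors, which are those with a colimit-preserving right adjoint. On a compactly generated category it is the non-connective $K$-theory of the compact objects. It takes short exact sequences to fibre sequences, and the constant sheaf functor induces $K(\cC)\simeq K(\Shv([0,1];\cC))$.

\section{Equivariant sheaf categories}\label{sec:sheaves}

An Euler class for bundles with structure group $\Top(V)$ must be built from objects on which homeomorphisms act. In this section we attach a category of sheaves to every ENR, and show that its $K$-theory is a cohomology theory with coefficients in equivariant $A$-theory.

\subsection{Equivariant $A$-theory}

The following is the construction of \cite{MM19}, in its $\infty$-categorical and non-connective form.

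\begin{definition}\label{def:A}
For a $G$-space $Y$, let $A_G(Y)=K(\Spt(\cS_{G/Y}))$. Pullback along a map of finite $G$-sets and its left adjoint both preserve compact objects, and they satisfy base change. Hence $S\mapsto A_G(S)$ is a spectral Mackey functor \cite{Bar17}. Let $\bA$ be the corresponding genuine $G$-spectrum \cite{GM24}.
\end{definition}

For a pointed $G$-space $Y$, put $\Ap_G(Y)=(Y\wedge\bA)^G$. This is the colimit-preserving functor with $\Ap_G(T_+)=A_G(T)$ for orbits $T$, and its restriction maps to subgroups extend those of the $A_G(T)$. There is therefore an assembly map $\alpha\colon\Ap_G(Y_+)\to A_G(Y)$, whose cofibre we denote by $\Wh_G(Y)$. We omit $G$ when it is trivial.

\begin{lem}\label{lem:split}
\begin{enumerate}[(1)]
\item There is a natural equivalence $A_G(Y)\simeq\prod_{(H)}A(Y^H_{hWH})$. If $H$ is maximal with $Y^H\neq\emptyset$, then the projection to the factor of $H$ is induced by $U\mapsto U^H/WH$.
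\item For a torus with trivial action, $\alpha$ is injective on homotopy groups.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the known splitting \cite[Theorem 1.1]{MM19}, and we recall why it holds non-connectively. The category $\Spt(\cS_{G/Y})$ consists of presheaves of spectra on the orbits over $Y$. The orbits of type $G/H$ span the groupoid $Y^H_{hWH}$. Ordering the orbit types by size gives a semiorthogonal decomposition of the compact objects, and additivity applies. The functor $U\mapsto U^H/WH$ is the identity on the piece belonging to a maximal $H$, and annihilates the others.

Part (2) follows by applying the fundamental theorem for localising invariants \cite{Sau23} once for each circle factor. That theorem shows that $S^1_+\wedge K(\cC)\to K(\cC\otimes S^1)$ is split injective.
\end{proof}

\subsection{Sheaves on ENRs}

\begin{definition}
A map of ENRs $U\to X$ is a \emph{fibrewise ENR} if $U$ is covered by open sets that are retracts over $X$ of open subsets of $X\times W$, for representations $W$. Let $\cH(X)$ be the $\infty$-category of presheaves of spaces on the fibrewise ENRs over $X$ which satisfy descent for open covers and invert the projections $U\times[0,1]\to U$.
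\end{definition}

Fibrewise ENRs are closed under composition and base change. They include the local homeomorphisms, which we call \emph{\'etale}. For $x\in X^H$, the \emph{stalk} of $F\in\cH(X)$ at $(H,x)$ is $\colim_O F(G\times_HO)$, taken over the $H$-invariant neighbourhoods $O$ of $x$.

\begin{lem}\label{lem:etale}
Restriction identifies $\cH(X)$ with the $\infty$-topos of sheaves on the \'etale spaces over $X$, for the topology of open covers. In particular, $\cH(S)=\cS_{G/S}$ for a finite $G$-set $S$. Stalks are jointly conservative, preserve colimits and commute with base change. The object represented by $U$ has stalks $(U_x)^H$.
\end{lem}

\begin{proof}
A sheaf $F$ on the \'etale spaces extends to fibrewise ENRs $p\colon U\to X$ by taking global sections of $p^*F$. The extension is homotopy invariant, by homotopy invariance of sheaf cohomology on $U/G\times[0,1]$. This gives a fully faithful left adjoint to restriction.

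It remains to see that restriction is conservative. Suppose that a map in $\cH(X)$ is an equivalence on \'etale spaces. By homotopy invariance it is one on $G\times_H(O\times O')$, where $O\subseteq X$ and $O'\subseteq W$ are $H$-invariant open sets and $O'$ is convex. Such sets form a basis for $X\times W$. The map is therefore an equivalence on all open subsets of $X\times W$, then on their retracts, and then on all fibrewise ENRs.

The stalks are points of the topos. They include all stalks of the restriction of $F$ to $U/G$, for $U$ \'etale, so they are jointly conservative. The last claim follows by base change along $x\colon G/H\to X$.
\end{proof}

\begin{definition}
For $Y\in\cS_G$, let $Y_X\in\cH(X)$ be the sheaf $U\mapsto\Map^G(U,Y)$, and define $\cD(X;Y)=\Spt(\cH(X)_{/Y_X})$. This category is generated by objects $[U,u]$, for fibrewise ENRs $U\to X$ and maps $u\colon U\to Y$, subject to descent and homotopy invariance.
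\end{definition}

A \emph{change of groups} $\phi$ is one of the following operations on spaces: restriction along an injective homomorphism, taking the fixed points of a normal subgroup $N$, or taking the orbit space of a normal subgroup $N$. The last is only applied to spaces on which $N$ acts freely away from the base point, and to simplices with trivial action. We use four kinds of functors, each defined on generators.
\begin{itemize}
\item A proper map $f\colon X'\to X$ gives $f^*[U]=[X'\times_XU]$.
\item A fibrewise ENR $p\colon X\to B$ gives $p_\sharp[U]=[U]$, now regarded over $B$.
\item A map $g\colon Y\to Y'$ gives $[U,u]\mapsto[U,gu]$.
\item A change of groups gives $\phi\colon\cD(X;Y)\to\cD(\phi X;\phi Y)$, with $\phi[U]=[\phi U]$.
\end{itemize}
These point-set constructions satisfy base change and commute with one another up to canonical isomorphism. The induced functors therefore do so coherently. A pointed map $U^+\to U'^+$ consists of an open inclusion $j\colon U_0\subseteq U$ and a proper map $f\colon U_0\to U'$. The functors $j_\sharp f^*$ make $\cD(U;Y)$ contravariant in $U^+$.

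\begin{lem}
The categories $\cD(X;Y)$ are dualisable and the functors above are strongly continuous. The object $[U,u]$ is compact when $U$ is compact.
\end{lem}

\begin{proof}
For each $(U,u)$, evaluation on the open subsets of $U$ gives a functor $F\mapsto F|_U$ to $\Shv(U/G;\Spt)$. These functors are jointly conservative and preserve limits. They preserve colimits, as one checks on stalks using Lemma \ref{lem:etale}. Their left adjoints are thus strongly continuous functors from dualisable categories whose images generate $\cD(X;Y)$. This implies that $\cD(X;Y)$ is dualisable \cite[Part 1]{Efi24}.

Each functor in the list is induced by a construction $U\mapsto\psi U$ that comes with a proper map $\pi$ from the orbit space of $\psi U$ to that of $U$. Its right adjoint $R$ satisfies $(RF)|_U=\pi_*(F|_{\psi U})$. Proper pushforward of sheaves of spectra preserves colimits, so $R$ does too. Pushing forward along $U/G\to *$ proves the last claim.
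\end{proof}

\subsection{The $K$-theory of sheaves}

Write $K(X;Y)=K(\cD(X;Y))$, so that $K(*;Y)=A_G(Y)$.

\begin{lem}\label{lem:coh}
For tame $U$, the spectrum $K(U;Y)$ is a reduced cohomology theory in $U^+$. That is, it is homotopy invariant and takes cofibre sequences to fibre sequences.
\end{lem}

\begin{proof}
Let $X_0\subseteq X$ be a closed inclusion of ENRs. Pushforward from $X_0$ preserves the stalks at points of $X_0$ and has trivial stalks elsewhere. So it identifies $\cH(X_0)$ with the closed complement of the open subtopos $\cH(X-X_0)$. Hence
\[
\cD(X-X_0;Y)\to\cD(X;Y)\to\cD(X_0;Y)
\]
is a short exact sequence, and gives a fibre sequence in $K$-theory.

Products of \'etale spaces over $X$ with open subsets of $[0,1]$ form a basis for the \'etale spaces over $X\times[0,1]$. Thus $\cD(X\times[0,1];Y)\simeq\Shv([0,1];\cD(X;Y))$, and homotopy invariance follows from Efimov's theorem.
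\end{proof}

Let $\Kp(U;-)$ be the colimit-preserving functor on pointed $G$-spaces with $\Kp(U;T_+)=K(U;T)$ for orbits $T$. It is again a cohomology theory in $U^+$. It has an assembly map $\alpha\colon\Kp(U;Y_+)\to K(U;Y)$, which is an equivalence for finite $G$-sets $Y$. A change of groups takes orbits to finite sets, and so acts on $\Kp$ compatibly with $\alpha$. For a simplex $B$ we have $\Kp(B;Y)\simeq\Ap_G(Y)$.

\begin{prop}\label{prop:graph}
There is a natural map
\[
\gamma\colon\Map_*^G(U^+,Y)\to\Omega^\infty\Kp(U;Y),
\]
together with a natural homotopy $\alpha\gamma(u_+)\simeq[U,u]$ for compact $U$ and unpointed maps $u$. Both commute coherently with changes of groups.
\end{prop}

\begin{proof}
Let $F(U;Y)$ be a functor to spectra which is reduced in $Y$ and is a reduced cohomology theory in $U^+$. A compact ENR is a retract of a finite complex, so $\Omega^\infty F(-;Y)$ is represented by the pointed $G$-space $T\mapsto\Omega^\infty F(T;Y)$. By the Yoneda lemma in each variable, the space of natural maps $\Map^G_*(U^+,Y)\to\Omega^\infty F(U;Y)$ is the end
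\[
\int_T\Omega^\infty F(T;T_+)
\]
over the orbit category. The same holds for unpointed spaces.

The objects $[T,\id]$ give a point of this end for $F=\Kp$, and this defines $\gamma$. The maps $u\mapsto\alpha\gamma(u_+)$ and $u\mapsto[U,u]$ give the same point of the end for $F=K$, and this defines the homotopy.

A change of groups preserves cofibre sequences, so the argument also applies to $F(U;Y)=\Kp(\phi U;\phi Y)$. (For an orbit space functor, use only the $N$-free orbits.) Homotopies $\phi\gamma\simeq\gamma\phi$, and all coherences between them, are therefore determined on orbits. There they are given by the identities $\phi[T,\id]=[\phi T,\id]$.
\end{proof}

\section{Equivariant Euler classes}\label{sec:euler}

Dwyer, Weiss and Williams \cite{DWW03} lift the Euler characteristic of an ENR along the assembly map. We now construct such a lift equivariantly, and use it to define a map of $G$-spectra $\Theta\to\bA$.

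\subsection{The Euler characteristic of a span}

\begin{definition}
Let $U$ be tame and let $B$ be a simplex. An \emph{operator} from $U$ to $B$ is a strongly continuous functor $\cD(U;Y)\to\cD(B;Y)$, natural in the finitely dominated $G$-space $Y$. Operators form a small stable $\infty$-category $\cO(U,B)$.
\end{definition}

Evaluation gives maps $K(\cO(U,B))\wedge K(U;Y)\to K(B;Y)$, and hence similar maps for $\Kp$. Composing with $\gamma$ and applying the Yoneda lemma in $Y$, we obtain a map of spectra
\[
\chi\colon K(\cO(U,B))\to\Kp(B;U^+)\simeq\Ap_G(U^+),
\]
which is natural in $U^+$ and $B$.

A \emph{span} is a diagram $B\xleftarrow{p}Z\xrightarrow{r}U$ in which $p$ is a fibrewise ENR and $r$ is proper. It defines an operator $\op{Z}=p_\sharp r^*$, which sends $[U']$ to $[Z\times_UU']$. This is a functor of $Z$, and we write $\op{Z,Z_0}$ for the cofibre of $\op{Z_0}\to\op{Z}$. A map of spans $Z\to Z'$ is \emph{cell-like} if all the maps $Z_b^H\to (Z'_b)^H$ have contractible point inverses.

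\begin{prop}\label{prop:chi}
\begin{enumerate}[(1)]
\item A pointed map $f\colon U^+\to U'^+$ sends $\op{Z}$ to $\op{(fr)^{-1}U'}$. A map $B'\to B$ sends $\op{Z}$ to $\op{B'\times_BZ}$.
\item The functor $\op{-}$ takes cell-like maps to equivalences, and pushouts along closed inclusions to pushouts.
\item If $U$ is compact, then $\alpha\chi$ is induced by the exact functor $\cO(U,B)\to\cD(B;U)^\omega$ that evaluates on $[U,\id]$. This functor sends $\op{Z}$ to $[Z,r]$. It annihilates $\op{Z,Z_0}$ when $Z_0\to Z$ is a homotopy equivalence on each fibre over $B$.
\item For a change of groups there are homotopies $\phi\chi\op{Z}\simeq\chi\op{\phi Z}$. They are compatible with (1)--(3), with cofibre sequences and with composition of changes of groups.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) holds on generators.

For (2), evaluate on a generator $U'=G\times_JO$, with $O\subseteq U$ open and $J$-invariant. By Lemma \ref{lem:etale}, the stalks of the result are the suspension spectra over $Y^H$ of the spaces $(Z_b\times_UU')^H$. These are disjoint unions of open subsets of $Z_b^H$. A proper cell-like map of ENRs is a homotopy equivalence over every open set \cite{Lac69}, and a closed inclusion of ENRs is a cofibration. Both claims follow.

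Part (3) follows from Proposition \ref{prop:graph} and the same description of the stalks.

For (4), consider the stable category of pairs of operators $(P,P')$ equipped with an equivalence $\phi P\simeq P'\phi$. Proposition \ref{prop:graph} gives a natural homotopy $\phi\chi(P)\simeq\chi(P')$ on its $K$-theory. The functor $\op{-}$ lifts to this category, because $\phi(Z\times_UU')=\phi Z\times_{\phi U}\phi U'$.
\end{proof}

Let $X\to B$ now be a $G$-bundle with tame fibres over an arbitrary $G$-space. A singular simplex $\sigma\colon\Delta^n\to B^H$ gives a span of $H$-spaces $\Delta^n\leftarrow X_\sigma=X_\sigma$, and so a point of $\Omega^\infty(X_\sigma^+\wedge\bA)^H$. By parts (1) and (4), these points are compatible with simplicial operators and with maps of orbits.

\begin{definition}
The \emph{Euler class} $\chi(X)$ is the resulting equivariant section of the fibration over $B$ with fibres $\Omega^\infty(X_b^+\wedge\bA)$.
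\end{definition}

By Proposition \ref{prop:chi}, the Euler class is preserved by pullback of bundles, by collapse onto an open sub-bundle, and by proper cell-like bundle maps. These identifications are coherent, since they come from strictly commuting diagrams of spans.

\subsection{The map to $A$-theory}

For a tame space $U$, let $\Null(U)$ be the $G$-space of paths from $\chi(U)$ to the base point in $\Omega^\infty(U^+\wedge\bA)$.

\begin{definition}
An \emph{acyclic extension} of $U$ over $B$ is a bundle $X\to B$ with tame fibres, containing $B\times U$ as an open sub-bundle, such that each $X_b^+$ is $G_b$-contractible. The space of null-homotopies of $\chi(X)$ is then contractible. Collapsing onto $B\times U$ gives a $G$-map $\nu\colon B\to\Null(U)$.
\end{definition}

An open inclusion between two acyclic extensions gives a homotopy between their maps $\nu$. Writing $SB$ for the cofibre of $B_+\to S^0$, we may regard $\nu$ as a map $\hat\nu\colon SB\to\Omega^\infty(U^+\wedge\bA)$ that extends $\chi(U)$.

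Put $\overline\R=(-\infty,\infty]$. The space $\Theta(V)$ carries a bundle $\xi$ with fibre $V$ and a trivialisation of $\xi\times\R$. Hence $\bar\xi=\xi\times\overline\R$ is an acyclic extension of $V\oplus\R$.

\begin{definition}
Define $e_V$ to be the pointed $G$-map
\[
e_V\colon\Theta(V)\xrightarrow{\ \nu\ }\Null(V\oplus\R)\simeq\Omega^\infty(S^V\wedge\bA),
\]
where the equivalence compares a null-homotopy with the one at the base point.
\end{definition}

By construction, $e_V$ restricts to the corresponding map for each subgroup of $G$.

\begin{prop}\label{prop:structure}
Let $\sigma\colon S^W\wedge\Theta(V)\to\Theta(V\oplus W)$ be the structure map. Then $e_{V\oplus W}\circ\sigma$ is $G$-homotopic to the $W$-fold suspension of $e_V$, up to a unit of the Burnside ring. The map $e_0$ on $\Theta(0)\simeq S^0$ is the unit of $\bA$, up to sign.
\end{prop}

\begin{proof}
Write $B=\Theta(V)$ and $E=V\oplus\R$, and let $S_+\subset S(W\oplus\R)$ be the upper hemisphere. The structure map of a first derivative \cite[Section 2]{Wei95} is induced by the isometries $V\oplus\R\to V\oplus W\oplus\R$ that send the last basis vector to $w\in S_+$. For $w\in S(W)$ these factor through $V\oplus W$. Identify $S^W\wedge B$ with the join
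\[
B*S(W)=(B\times S_+)\cup_{B\times S(W)}S(W).
\]
We may conjugate by the rotation that takes $w$ to the pole, because $S_+$ is $G$-contractible. After doing so and applying $-1$ to $W$, the map $\sigma$ classifies the bundle with fibres $\xi_b\times w^\perp$ and trivialisation
\[
\xi_b\times w^\perp\times\R w=\xi_b\times\R\times W\cong E\times W.
\]
Thus $\nu\sigma$ belongs to the acyclic extensions $\xi_b\times w^\perp\times\overline\R w$. At the pole this is $\bar\xi_b\times W$. At $w\in S(W)$ it is $E\times\overline W_w$, where $\overline W_w=(w^\perp\cap W)\times\overline\R w$.

Both of these are open in the acyclic extension $\bar\xi_b\times\overline W_w$, which provides a path between their null-homotopies. We claim that it agrees with the path along the meridian from the pole to $w$. The family over the meridian is the product of $\xi_b\times(w^\perp\cap W)$ with the family of half-planes obtained by rotating $\overline\R\times\R\supset\R^2$ through a right angle. Since $\Top(\R^2)\simeq O(2)$, we can deform this rotation, fixing its ends, to a path of homeomorphisms of the square $[-\infty,\infty]^2$ that slides one side round the corner to the next. All the half-planes are then open in $\overline\R\times\overline\R$. The deformation does not depend on $b$ or $w$, so this proves the claim.

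Let $D$ be the radial compactification of $W$, and let $D_w\subset D$ be the union of $W$ and the open hemisphere at infinity centred at $w$. The extensions $\overline W_w$ and $D_w$ of $W$ are isotopic, $O(W)$-equivariantly in $w$. The projection $X\times D\to X$ is cell-like. So for $X\in\{E,\bar\xi\}$ and $D'\in\{W,D_w\}$, the class $\chi(X\times D')$ is the image of $\chi(X)$ under $x\mapsto(x,0)$, compatibly with all collapses.

It follows that, on $S(B*S(W))=SB\wedge S^W$, the map $\widehat{\nu\sigma}$ is the smash product of $\hat\nu$ with the map $S^W\to S^W$ defined by contracting the point $0$ in each $D_w^+$. Contracting along the ray through $-w$ shows that this last map is $-\id_W$. This proves the first statement. The same computation with $X$ a point and $W=\R$ proves the second.
\end{proof}

We have $\Theta\simeq\colim_m\Sigma^{-m\rho}\Sigma^\infty\Theta(m\rho)$. After multiplication by units of the Burnside ring, the maps $e_{m\rho}$ are compatible up to homotopy. By the Milnor sequence, they are the components of a map of genuine $G$-spectra
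\[
e\colon\Theta\to\bA .
\]

\section{Equivariant concordances}\label{sec:conc}

In this section, $M$ is a tame smooth $G$-manifold without boundary and $P=M\times[0,\infty)$. We use three facts about homeomorphisms of $P$.
\begin{enumerate}[label=(T\arabic*)]
\item Let $f_t$, for $t\in[0,1]^n$, be a family of open embeddings into $P$ of a neighbourhood of a compact set $L$. There is a compactly supported isotopy $F_t$ of $P$ with $F_0=\id$ and $F_tf_0=f_t$ near $L$.
\item Let $O$ be a neighbourhood of a compact set $L$. The homeomorphisms supported in $L$ and sufficiently close to the identity can be deformed continuously to the identity, through homeomorphisms supported in $O$.
\item Let $M_0\subseteq M$ be a smooth submanifold that is closed as a subset. A compactly supported isotopy $k_t$ of $M_0\times[0,\infty)$ with $k_0=\id$ extends to $P$, with support in any given neighbourhood of its support.
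\end{enumerate}
The first two are Siebenmann's isotopy extension and local contractibility theorems \cite{Sie72} for the locally cone-like space $P/G$, lifted to $P$ by the covering homotopy theorem of Palais \cite{Pal60}. For the third, cover $k_t$ by isometries $\tilde k_t$ of the normal bundle, and use $v\mapsto\tilde k_{\lambda(|v|)t}(v)$ on a tubular neighbourhood, where $\lambda$ is a cut-off function. As usual, an isotopy extension statement implies that the corresponding restriction map is a Kan fibration.

\subsection{Formal concordances}

\begin{definition}
Let $C(M)$ be the group of equivariant homeomorphisms of $P$ with compact support in $M\times[0,1)$. Define a presheaf of pointed spaces on $M/G$ by
\[
\cE(O)=\fib\big(\Emb^G(O\times[0,\infty),P)\to\Emb^G(O\times(1,\infty),P)\big),
\]
where $\Emb$ denotes open embeddings and the fibre is taken over the inclusion. The space $C^f(M)$ of \emph{formal concordances} is the space of compactly supported sections of the sheafification of $\cE$.
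\end{definition}

A concordance gives a point of $\cE(M)$ that restricts to the base point outside a compact set. This defines a map $C(M)\to C^f(M)$.

The space $P^+$ is contractible. An open embedding $U\to P$ is therefore an acyclic extension, and we obtain $G$-maps $\nu\colon\Emb(U,P)\to\Null(U)$ on the spaces of all, not necessarily equivariant, open embeddings. They are natural for open embeddings of $U$. Since $\Null(O\times[0,\infty))$ is contractible, they induce maps
\[
\cE(O)\to\Omega\Null(O\times(1,\infty))^G\simeq\Omega^{\infty+1}\Ap_G(O^+)
\]
for tame $O$. Tame open sets form a basis. By equivariant Poincar\'e duality, $\Ap_G(O^+)$ is the spectrum of sections of $S^{TM}\wedge\bA$ over $O$. The target is thus a sheaf, and taking compactly supported sections gives
\[
\epsilon\colon C^f(M)\to\Omega^{\infty+1}\Ap_G(M_+).
\]

\begin{lem}\label{lem:local}
The stalk of $\cE$ at $x$ depends only on the $G_x$-representation $T_xM$. There is an inclusion of path components
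\[
\Gamma_c^G(M;\Omega\Theta(TM))\to C^f(M),
\]
on which $\epsilon$ is given by the maps $\Omega e_{T_xM}$ followed by Poincar\'e duality.
\end{lem}

\begin{proof}
Put $H=G_x$, $V=T_xM$, $\overline E=V\times[0,\infty)$ and $E=V\times(0,\infty)$. Shrinking the source does not change the homotopy type of a space of embeddings of a ball or half-ball. The two embedding spaces that define the stalk both fibre over the stratum of $x$, by recording the position of the centre in $M$. Their fibres are the spaces of centre-preserving germs of $H$-homeomorphisms of $\overline E$ and $E$. This proves the first claim. It also shows that the stalk may be computed using $H$-embeddings, into either $P$ or $\overline E$.

By (T1), the map from $\Top^H(E)$ to the germs of embeddings at the centre is a fibration. Its fibre is contractible by the Alexander trick. Hence $\Top^H(E)\to\Emb^H(E,\overline E)$ is an inclusion of components, and so is $\Top^H(\overline E)\to\Emb^H(\overline E,\overline E)$. The restriction $\Top^H(\overline E)\to\Top^H(V)$ is split, and translation along $[0,\infty)$ contracts its kernel. We obtain an inclusion of components of
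\[
\Omega\Theta(V)^H=\fib\big(\Top^H(V)\to\Top^H(E)\big)
\]
into the stalk. Identify $[0,\infty)$ with $\overline\R$. The extensions $E\to\overline E$ parametrised by $\Top(E)$ are pulled back from $\bar\xi$ along $\Top(E)\to\Theta(V)$, compatibly with their trivialisations over $\Top(V)$. So $\epsilon$ restricts to $\Omega e_V$.

To globalise, let $\widetilde O$ be the $G$-space of exponential charts $T_xM\to O$ onto small metric balls. The projection $\widetilde O\to O$ is a $G$-equivalence. Restriction along charts maps $\cE(O)$ to the equivariant sections, over $\widetilde O$, of the fibration whose fibre is the non-equivariant version of $\cE$ for the chart. These sections form a sheaf, and the map is an equivalence on stalks by the first paragraph. It is therefore the sheafification. The second paragraph applies to each fibre. Finally, $\nu$ commutes with restriction along charts, and the corresponding restriction map for $\Ap_G(O^+)$ is Poincar\'e duality.
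\end{proof}

\subsection{Torsion}

Let $X$ be a compact ENR. Consider compact fibrewise ENRs $Z\to\Delta^n$ that contain $\Delta^n\times X$ as a deformation retract on each fibre. They form a category whose morphisms are generated by base change along simplicial operators and by cell-like maps under $X$. The class $\chi\op{Z,\Delta^n\times X}$ lies in $\Ap_G(Z_+)\simeq\Ap_G(X_+)$, and its assembly is canonically trivial by Proposition \ref{prop:chi}(3).

\begin{definition}
The \emph{torsion} $\tau$ is the resulting map from the classifying space of this category to $\Omega^{\infty+1}\Wh_G(X)$.
\end{definition}

By Proposition \ref{prop:chi}(2), torsion is natural for pushouts along maps of $X$.

Let $Q\subseteq M$ be a compact smooth submanifold of codimension zero, and put
\[
Z=Q\times[0,1],\qquad Z_0=Q\times\{1\}\cup\partial Q\times[0,1].
\]
Let $C_Q\subseteq C(M)$ consist of the concordances supported in $Z-Z_0$. The universal bundle with fibre $(Z,Z_0)$ has a torsion $BC_Q\to\Omega^{\infty+1}\Wh_G(M)$. We write $\tau$ for its loop map as well. The next result is a form of the index theorem of \cite{DWW03}.

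\begin{prop}\label{prop:index}
These maps are compatible as $Q$ grows. Up to a universal sign, they give a commutative square
\begin{equation}\label{eq:square}
\begin{CD}
C(M) @>>> C^f(M)\\
@V{\tau}VV @VV{\epsilon}V\\
\Omega^{\infty+2}\Wh_G(M) @>>> \Omega^{\infty+1}\Ap_G(M_+),
\end{CD}
\end{equation}
which is natural for open inclusions and for changes of groups.
\end{prop}

\begin{proof}
Fix $Q$. The universal bundle $\cP$ over $BC_Q$ with fibre $P$ is an acyclic extension of $P-Z$. It gives a map
\[
\nu\colon BC_Q\to\Null(P-Z)^G\simeq\Omega^\infty\Ap_G(Z_+),
\]
where the equivalence comes from $(P-Z)^+\simeq\Sigma Z_+$. The space $P-Z$ is the union of $(M-Q)\times[0,\infty)$ and $M\times(1,\infty)$. These are the two open sets used to define the map $C_Q\to\fib(\cE(M)\to\cE(M-Q))$. By Mayer--Vietoris, the restriction of $\epsilon$ to $C_Q$ is therefore $\Omega\nu$.

Put $P'=P-(Z-Z_0)$, and let $\cZ\subset\cP$ be the sub-bundle with fibre $Z$. Over a simplex $B$, Proposition \ref{prop:chi}(2) gives a natural cofibre sequence
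\[
\op{B\times P'}\to\op{\cP}\to\op{\cZ,B\times Z_0}
\]
in $\cO(\cP,B)$. So $\chi(\cP)$ is a sum of two terms. Each has a unique null-homotopy because $\cP^+$ is contractible, and $\nu$ is the sum of their images under the collapse to $P-Z$.

The first term comes from the contractible space $P'^+$, so its contribution is constant on $BC_Q$. The second comes from $\cZ_+$, which collapses to the base point, so its contribution is a loop. Under the connecting map of the cofibre sequence $\cZ_+\to\cP^+\to(P-Z)^+$, this loop corresponds to $\chi\op{\cZ,B\times Z_0}$. That class is the image of the torsion. This gives the square for $C_Q$.

Enlarging $Q$ shrinks $P'$, and so refines the cofibre sequence to a filtration with three quotients. The new quotient is constant on $BC_Q$ and does not affect loop maps. Hence the squares are compatible as $Q$ grows. Naturality follows from Proposition \ref{prop:chi}(1) and (4).
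\end{proof}

Let $R(M)$ be the homotopy fibre of $C(M)\to C^f(M)$. Taking horizontal fibres in \eqref{eq:square} gives a natural map
\[
t\colon R(M)\to\Omega^{\infty+2}A_G(M).
\]

\subsection{The trivial group}

In this subsection $G$ is trivial. We must check that our maps $\tau$ and $e$ realise the classical equivalences, so we first state what is known.

For a simplicial set $X$, let $\cR(X)$ be the category of relatively finite retractive simplicial sets over $X$. Let $\cR^h(X)$ consist of those weakly equivalent to $X$, and let $\cC^h(X)$ be its variant without retractions. The letter $s$ denotes simple maps, whose realisations have contractible point inverses, and $h$ denotes weak equivalences.

\begin{enumerate}[label=(W\arabic*)]
\item \cite[Sections 3.1--3.3]{Wal85} For a Kan complex $X$, put $X^\bullet=X^{\Delta^\bullet}$. There is a fibre sequence of Waldhausen $K$-theory spectra
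\[
K(\cR^h(X^\bullet),s)\to K(\cR(X^\bullet),s)\to K(\cR(X^\bullet),h).
\]
Its middle term is a homology theory, and its first term vanishes for a point. The functor $s\cC^h$ preserves weak equivalences, and the following maps are equivalences:
\[
s\cC^h(X)\to s\cC^h(X^\bullet)\leftarrow s\cR^h(X^\bullet)\to\Omega^\infty K(\cR^h(X^\bullet),s).
\]
\item \cite[Sections 1.1 and 1.2]{WJR13} Let $X$ be a finite ordered simplicial complex. Let $s\widetilde{\cE}^h_\bullet(|X|)$ be the simplicial category of compact PL Serre fibrations over simplices that contain $|X|$ as a fibrewise deformation retract, with simple maps as morphisms. The subcategory of non-singular objects in $s\cC^h(X)$ maps by equivalences to both $s\cC^h(X)$ and $s\widetilde{\cE}^h_\bullet(|X|)$. If $|X|$ is a PL manifold, the forgetful map from its PL $h$-cobordism space to $s\widetilde{\cE}^h_\bullet(|X|)$ becomes an equivalence after stabilisation.
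\item \cite{Igu88}, \cite[Chapter 1]{WJR13} For compact smoothable manifolds of dimension $d\geq5$, the PL and topological concordance spaces agree. Their stabilisation maps are equivalences in a range that tends to infinity with $d$.
\item \cite{Wal82,WJR13,Igu88} For each $n$ and all large $d$, we have $\pi_i\Theta(\R^d)\cong\pi_{i-d}A(*)$ for $i\leq d+n$. These groups are finitely generated \cite{Dwy80}.
\item \cite{Goo90} For each $j$ and all large $r$, the unit and assembly maps give an isomorphism from $\pi_j\mathbb{S}$ to the reduced group $\pi_{r+j}\widetilde A(S^r)$.
\end{enumerate}

\begin{lem}\label{lem:tau}
For each $n$, the map $\tau\colon\pi_iC(M)\to\pi_{i+2}\Wh(M)$ is bijective for $i\leq n$, provided that $\dim M$ is large in terms of $n$.
\end{lem}

\begin{proof}
Let $X$ be a finite simplicial set. By Proposition \ref{prop:chi}, the functor $\cR(X)\to\cO(|X|,*)$ given by $Z\mapsto\op{|Z|,|X|}$ is exact, inverts simple maps and is natural in $X$. Composing with $\chi$ and extending by filtered colimits, we obtain for Kan complexes a natural square
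\[
\begin{CD}
K(\cR(X^\bullet),s) @>>> K(\cR(X^\bullet),h)\\
@VVV @VVV\\
\Ap(X_+) @>{\alpha}>> A(X).
\end{CD}
\]
By Proposition \ref{prop:chi}(3), the right map is the standard comparison. It is bijective on $\pi_i$ for $i\geq1$, and is an equivalence for a point. By (W1), the left map is a map of homology theories which is an equivalence for a point. It is therefore an equivalence, and the map of horizontal fibres is bijective on $\pi_i$ for $i\geq1$. The restriction of that map to $s\cR^h(X^\bullet)$ is the torsion. By (W1) again, $\tau\colon s\cC^h(X)\to\Omega^{\infty+1}\Wh(X)$ is bijective on $\pi_i$ for $i\geq1$, for every $X$.

A Serre fibration of compact polyhedra is a Hurewicz fibration \cite{SW84}, and hence a fibrewise ENR \cite{Dol74}. So the torsion is defined, compatibly, on all the categories in (W2). Now apply (W2) and (W3) to $Z_0\cong Q$. The space $BC_Q$ is the component of the trivial $h$-cobordism, so $\pi_iC_Q\to\pi_{i+2}\Wh(Q)$ is bijective in a range that tends to infinity with the dimension. Passing to the colimit over $Q$ completes the proof.
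\end{proof}

\begin{lem}\label{lem:e}
For each $n$, the map $e_{\R^d}$ is $(d+n)$-connected for all large $d$.
\end{lem}

\begin{proof}
We first show that every $x\in\pi_jA(*)$ lies in the image of $e$. By Proposition \ref{prop:structure}, this image contains that of $\pi_j\mathbb{S}$. Choose $r$ as in (W5). After subtracting an element of $\pi_j\mathbb{S}$, we may assume that $[S^r]\wedge x\in\pi_{r+j}\Ap(S^r_+)$ has trivial assembly.

Let $M\subset\R^d$ be an open tubular neighbourhood of $S^r$, with $d$ large. By Lemma \ref{lem:tau} and Proposition \ref{prop:index}, the class $[S^r]\wedge x$ is in the image of $\epsilon$. By Lemma \ref{lem:local}, it is in the image of
\[
e\colon\pi_{r+j}(M_+\wedge\Theta)\to\pi_{r+j}(M_+\wedge A(*)).
\]
Projecting to the top cell of $S^r$ shows that $x$ is in the image of $e$.

Since $\pi_jA(*)$ is finitely generated, $e_{\R^d}$ is surjective on $\pi_{d+j}$ for $j\leq n$ once $d$ is large. By (W4), this is a surjection between isomorphic finitely generated abelian groups. It is therefore bijective.
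\end{proof}

\begin{cor}\label{cor:trivial}
Let $G$ be trivial. For each $n$ there is a number $c$ such that $t$ is bijective on $\pi_i$ for $1\leq i\leq n$, whenever all components of $M$ have dimension at least $c$.
\end{cor}

\begin{proof}
By Lemmas \ref{lem:tau}, \ref{lem:e} and \ref{lem:local}, both vertical maps in \eqref{eq:square} are bijective on $\pi_i$ for $1\leq i\leq n+1$.
\end{proof}

\subsection{Induction over the strata}

We return to a general finite group. Let $H$ be maximal among the isotropy groups of $M$, and put $M_0=G\cdot M^H$. This is a smooth submanifold, closed as a subset, and $M_0/G=M^H/WH$. Both $M-M_0$ and $M_0/G$ are tame. The passage from $M$ to $M_0/G$ is a composite of three changes of groups.

\begin{prop}\label{prop:strata}
There is a homotopy fibre sequence
\[
R(M-M_0)\to R(M)\to R(M_0/G).
\]
\end{prop}

\begin{proof}
Put $P_0=M_0\times[0,\infty)$. By unique lifting and Lemma \ref{lem:local}, the equivariant concordances and formal concordances of $M_0$ agree with the ordinary ones of $M_0/G$. By (T3), the restriction $C(M)\to C(M_0)$ is a fibration. Its fibre $C'$ consists of the concordances that fix $P_0$ pointwise. Let $C'^f$ be the homotopy fibre of $C^f(M)\to C^f(M_0)$. We must show that $R(M-M_0)$ is the homotopy fibre of $C'\to C'^f$.

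For compact $L\subseteq M_0$, let $\cF(L)$ be the space of germs along $L\times[0,2]$ of open embeddings into $P$ that fix $P_0$ pointwise and are the identity near $L\times[1,2]$. A local homeomorphism that fixes a compact set pointwise is injective near that set. Such germs can therefore be glued, so that
\[
\cF(L\cup L')=\cF(L)\times_{\cF(L\cap L')}\cF(L').
\]

If the family in (T1) fixes $P_0$ pointwise, then the ambient isotopy can be chosen to do so. Indeed, we can compose it with the inverse of an extension, given by (T3), of its restriction to $P_0$. For $L'\subseteq L$, applying this to $L'\times[0,2]\cup L\times[1,2]$ shows that $\cF(L)\to\cF(L')$ is a fibration. The pullbacks above are thus homotopy pullbacks, and $\cF$ defines a sheaf of spaces on $M_0/G$ \cite[Section 7.3.4]{Lur09}. Its compactly supported sections are the compactly supported germs along $M_0\times[0,2]$.

Now apply the same statement to $(Q\cap M_0)\times[0,1]\cup Z_0$, for large $Q$, with the identity germ along $Z_0$. The resulting isotopy can be replaced by the identity outside $Z$. This shows that $C'\to\Gamma_c(\cF)$ is a fibration, and its fibre is $C(M-M_0)$.

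Write $\cE$ and $\cE_0$ for the sheaves of formal concordances of $M$ and $M_0$. Let $\cE'$ be the homotopy fibre of $\cE|_{M_0/G}\to\cE_0$. By Lemma \ref{lem:local}, the restriction of $\cE$ to $M-M_0$ is the sheaf of formal concordances of that manifold. Extending germs by the identity along $[2,\infty)$ gives a map $\cF\to\cE'$, and a map of homotopy fibre sequences
\[
\begin{CD}
C(M-M_0) @>>> C' @>>> \Gamma_c(\cF)\\
@VVV @VVV @VVV\\
C^f(M-M_0) @>>> C'^f @>>> \Gamma_c(\cE').
\end{CD}
\]

It remains to show that $\cF\to\cE'$ is an equivalence on stalks. Let $x\in M_0$. Shrinking intervals shows that the stalk of $\cE$ is the homotopy fibre of the restriction from germs along $Gx\times[0,2]$ to germs along $Gx\times[1,2]$. By (T1) this is the strict fibre. The same description holds for $\cE_0$. By (T1) and (T3), restriction to $P_0$ is a fibration between these two strict fibres. Its fibre is $\cF(Gx)$, as required.
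\end{proof}

\begin{thm}\label{thm:conc}
For each $n$ there is a number $c$, independent of $G$, with the following property. If $M$ is $c$-large, then
\[
t\colon\pi_iR(M)\to\pi_{i+2}A_G(M)
\]
is injective for $1\leq i\leq n$ and bijective for $2\leq i\leq n$.
\end{thm}

\begin{proof}
Choose $c\geq n+5$ as in Corollary \ref{cor:trivial}. We induct on the number of orbit types, beginning with the empty manifold. The manifold $M-M_0$ is $c$-large and has fewer orbit types than $M$.

If $J$ is not conjugate to $H$, then $M_0^J$ has codimension at least $c$ in $M^J$, so $(M-M_0)^J\to M^J$ is $(c-1)$-connected. The functor $A$ preserves this connectivity. By Lemma \ref{lem:split}(1), the lower row of the following diagram is therefore short exact for $i\leq n$.
\[
\begin{CD}
\pi_iR(M-M_0) @>>> \pi_iR(M) @>>> \pi_iR(M_0/G)\\
@V{t}VV @V{t}VV @VV{\cong}V\\
\pi_{i+2}A_G(M-M_0) @>>> \pi_{i+2}A_G(M) @>>> \pi_{i+2}A(M_0/G)
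\end{CD}
\]
The diagram commutes by Proposition \ref{prop:index}, and the upper row is exact by Proposition \ref{prop:strata}. The right map is bijective by Corollary \ref{cor:trivial}.

For $1\leq i\leq n$ the left map is injective by induction. Hence the middle map is injective, and so is the first map of the upper row. By the long exact sequence, the upper row is then short exact for $2\leq i\leq n$. The five lemma completes the induction.
\end{proof}

\section{The equivariant Waldhausen theorem}\label{sec:main}

For a representation $V$, the Alexander trick contracts $C(V)$. Theorem \ref{thm:conc} therefore shows that $e$ is an isomorphism on homotopy groups of degree at least four. To reach the remaining degrees, we replace a trivial summand of $V$ by a torus.

\subsection{The torus trick}

Let $V=V'\oplus\R^k$, let $T^k=\R^k/\Z^k$ and let $M=V'\times T^k$. Let $q_m\colon M\to M$ be the covering given by multiplication by $m$ on the torus, and let $N$ be its group of deck transformations. Taking $N$-orbits identifies the square \eqref{eq:square} for the $(G\times N)$-manifold upstairs with the square for the $G$-manifold downstairs. Composing the inverse of this identification with restriction to $G$ gives an endomorphism $q_m^*$ of the square. On $C(M)$, it lifts concordances along $q_m$.

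\begin{lem}\label{lem:die}
Every element of $\pi_iC(M)$ is annihilated by $q_m^*$ for some $m$.
\end{lem}

\begin{proof}
Represent the element by a compact family of concordances. Their lifts to $V\times[0,\infty)$ move the $\R^k$-coordinate by at most some constant $\beta$. So their images under $q_m^*$ move the torus coordinate by at most $\beta/m$. Conjugation by a scaling of $V'\times[0,\infty)$ deforms the family until its support lies arbitrarily close to $0\times T^k\times0$, and does not affect this bound. For large $m$, the family is then close enough to the identity for (T2) to apply.
\end{proof}

\begin{prop}\label{prop:torus}
Let $n$ and $c$ be as in Theorem \ref{thm:conc}, and let $V=V'\oplus\R^k$ be $c$-large. Then $e_V$ induces a bijection
\[
\pi_i\big(\Omega^{V'}\Theta(V)\big)^G\to\pi_{i-k}^G\bA,\qquad 4\leq i\leq n.
\]
\end{prop}

\begin{proof}
Write $e\colon X\to X'$ for the map obtained by applying $(\Omega^{V'}-)^G$ to $e_V$. The manifold $M=V'\times T^k$ is $c$-large and has tangent bundle $M\times V$. By Lemma \ref{lem:local}, the map $\epsilon$ on $\pi_{i-1}$ is
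\[
e\colon\pi_i\Map(T^k,X)\to\pi_i\Map(T^k,X').
\]
By Theorem \ref{thm:conc}, there is an exact sequence
\begin{equation}\label{eq:exact}
\pi_{i-1}C(M)\to\pi_{i-1}C^f(M)\xrightarrow{\ \alpha\epsilon\ }\pi_iA_G(M)\to\pi_{i-2}C(M),
\end{equation}
and it commutes with $q_m^*$.

On the two section spaces, $q_m^*$ is induced by maps from the pullback of each sheaf to the sheaf itself. These maps are equivalences on stalks, because over an evenly covered open set they identify it with one sheet. Restrict them to $V'\times0$, and let $\ev$ denote evaluation at $0\in T^k$. We obtain automorphisms $\theta$ of $\pi_iX$ and $\pi_iX'$ such that $\ev\circ q_m^*=\theta\circ\ev$ and $e\theta=\theta e$.

Suppose that $x\in\pi_iX$ satisfies $ex=0$. Let $\tilde x$ be the corresponding class that is constant on $T^k$. Then $\epsilon\tilde x=0$, so $\tilde x$ comes from $C(M)$ by \eqref{eq:exact}. By Lemma \ref{lem:die}, $q_m^*\tilde x=0$ for some $m$. Evaluating gives $\theta x=0$, so $x=0$.

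Now let $y\in\pi_iX'$, with constant class $\tilde y$. By Lemma \ref{lem:die}, some $q_m^*$ annihilates the image of $\alpha\tilde y$ in $\pi_{i-2}C(M)$. By \eqref{eq:exact}, we have $\alpha q_m^*\tilde y=\alpha\epsilon z$ for some $z$. Lemma \ref{lem:split}(2) gives $q_m^*\tilde y=\epsilon z$. Evaluating gives $\theta y=e(\ev z)$, and hence $y=e(\theta^{-1}\ev z)$.
\end{proof}

\subsection{The first derivative of $B\Top(-)$}

A $c$-large representation of $G$ is also $c$-large for each subgroup. So Proposition \ref{prop:torus} applies to all subgroups at once.

\begin{thm}\label{thm:main}
For every finite group $G$, the map $e\colon\Theta\to\bA$ is an equivalence of genuine $G$-spectra.
\end{thm}

\begin{proof}
Fix $H\leq G$ and $j\in\Z$, and choose $k\geq0$ with $j+k\geq4$. Then
\[
\pi_j^H\Theta=\colim_m\pi_{j+k}\big(\Omega^{m\rho-\R^k}\Theta(m\rho)\big)^H .
\]
The representation $m\rho$ is $m$-large. By Proposition \ref{prop:torus}, every term with $m$ sufficiently large maps bijectively to $\pi_j^H\bA$.
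\end{proof}

\begin{thm}\label{thm:range}
For each $n$ there is a number $c$, independent of $G$, such that for every $c$-large representation $V$ the map
\[
e_V\colon\pi_i\big(\Top^G(V\oplus\R)/\Top^G(V)\big)\to\pi_i^G(S^V\wedge\bA)
\]
is bijective for $5\leq i\leq\dim V^G+n$.
\end{thm}

\begin{proof}
We may assume that $n\geq4$. Choose $c$ as in Theorem \ref{thm:conc} for $n+1$, and let $F$ be the homotopy fibre of $e_V$. We show by induction on $H\leq G$ that $\pi_iF^H=0$ for $4\leq i\leq\dim V^H+n$.

Write $V=V^H\oplus V_H$. Applying Proposition \ref{prop:torus} to $H$ for every $0\leq k\leq\dim V^H$ shows that $\pi_i(\Omega^{V_H}F)^H=0$ in this range. There is a fibre sequence
\[
\Map^H_*(S^{V_H}/S^0,F)\to(\Omega^{V_H}F)^H\to F^H.
\]
The complex $S^{V_H}/S^0$ has cells $H/J\times D^d$ with $J<H$ and $1\leq d\leq\dim V^J-\dim V^H$. For each such cell, $\pi_{i-1+d}F^J=0$ by induction. Hence $\pi_{i-1}$ of the first term vanishes, and so $\pi_iF^H=0$.
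\end{proof}

\begin{cor}\label{cor:groups}
There is an equivalence $\Theta^G\simeq\prod_{(H)}A(BWH)$. Consequently
\[
\pi_i^G\Theta\cong\bigoplus_{(H)}K_i(\Z[WH])
\]
for $i\leq1$, and the same holds rationally for all $i$.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:main} with Lemma \ref{lem:split}(1). The linearisation map $A(B\pi)\to K(\Z[\pi])$ is a $2$-connected rational equivalence; see \cite{Wal85}, and \cite[Section 9]{BGT13} for the negative degrees.
\end{proof}

The group $K_{-1}(\Z[C_6])$ is infinite cyclic, whereas the negative $K$-groups of $\Z[\pi]$ vanish for abelian groups $\pi$ of prime power order \cite[Chapter XII]{Bas68}. Thus $\Theta$ is not connective for $G=C_6$. For abelian groups of prime power order it is connective, and Theorem \ref{thm:main} holds with connective $A$-theory.

The spectrum in the conjecture of \cite{BH24} is formed by the spaces $\Theta(V)$ for those $V$ that are sums of one-dimensional representations.

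\begin{cor}\label{cor:BH}
Let $\overline G$ be the largest elementary abelian $2$-group that is a quotient of $G$. The first derivative of $B\Top(-)$ in the sense of Bhattacharya and Hu is the connective $\overline G$-equivariant $A$-theory of a point, with $G$ acting through $\overline G$.
\end{cor}

\begin{proof}
Sums of one-dimensional real representations of $G$ are exactly the representations of $\overline G$. For such a representation $V$, the action on $\Theta(V)$ factors through $\overline G$. Apply Theorem \ref{thm:main} to $\overline G$.
\end{proof}

\begin{rem}
We have used the bar construction for $B\Top(V)$. Restricting to origin-preserving homeomorphisms does not change its $G$-homotopy type. Adding further path components to its fixed point spaces, as in an equivariant classifying space, does not change $\Omega\Theta(V)$. Neither choice affects the spectrum $\Theta$.
\end{rem}

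We end with the case considered in \cite{Yav25}.

\begin{ex}
Let $G=C_2$, and let $\R^{p,q}$ be the sum of $p$ trivial and $q$ sign representations. The $(1,0)$-derivative of $B\Top(-)$ has underlying spectrum $A(*)$ and fixed points $A(*)\times A(\R P^\infty)$. The spectrum $(S^{\R^{0,q}}\wedge\bA)^{C_2}$ is the cofibre of the assembly map from $\R P^{q-1}_+\wedge A(*)$ into the second factor. For $p$ and $q$ large in terms of $i$, Theorem \ref{thm:range} therefore gives
\[
\pi_{p+i}\big(\Top^{C_2}(\R^{p+1,q})/\Top^{C_2}(\R^{p,q})\big)\cong\pi_iA(*)\oplus\pi_i\Wh(\R P^\infty).
\]
\end{ex}

\end{document}
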